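\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\thin}{\mathsf{thin}}
\newcommand{\dang}[3]{#1\langle #2,#3\rangle}
\newcommand{\bigO}{\textup{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}
\title{On the thinness of trees and greedy rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thinness is a width parameter whose value is one precisely on interval
graphs. In 2025, Bonomo-Braberman, Brandwein, Gonzalez and Sansone
published a structural characterization of the thinness of trees, and an
$\bigO(n\log n)$-time algorithm that finds the thinness of an $n$-vertex
tree together with an optimal order and partition.

We give a short, self-contained proof of both results. A single greedy rule
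assigns a rank to each vertex, from the leaves to the root. The ranks are the
classes of a consistent solution, and every rank used comes with a subtree
showing that it was needed. The same rule can be implemented in linear time
on a word RAM.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An order $\prec$ and a partition of the vertices of a graph $G$ are
\emph{consistent} if, whenever $a\prec b\prec c$, the vertices $a$ and $b$
share a class, and $ac$ is an edge, $bc$ is an edge too. The \emph{thinness}
$\thin(G)$ is the least number of classes in a partition that is consistent
with some order.

The parameter is due to Mannino, Oriolo, Ricci and Chandran~\cite{MORC}. Many
hard problems become polynomial once a consistent order and partition with
boundedly many classes are supplied~\cite{BE,MORC}, so one would like to
compute them. Shitov showed that this is NP-hard in general; see~\cite{RBB}
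for a recent account. For trees, Bonomo-Braberman, Brandwein, Gonzalez and
Sansone~\cite{BBGS} solved the problem in $\bigO(n\log n)$ time, adapting the
algorithm of H{\o}gemo, Telle and V{\aa}gset for linear MIM-width~\cite{HTV}.
The latter descends from the pathwidth algorithm of Ellis, Sudborough and
Turner~\cite{EST}.

The proof in~\cite{BBGS}, the only one we know of, has three stages. The first
characterizes the thinness of a tree by the existence of a vertex with three
large branches, using the perfection of co-comparability graphs and a case
analysis that finds a suitable path. The second computes the thinness with a
seven-case decision tree, which calls itself on subtrees described by lists of
critical vertices. The third recovers a solution from these lists, updating
them as the tree is taken apart.

Here we prove the characterization (Theorem~\ref{thm:char}) and the
algorithmic result (Theorem~\ref{thm:main}) by one argument. We define a greedy
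ranking of the vertices, and show that a tree in which it reaches rank $k$ has
both a solution with $k$ classes and an obstruction to using fewer. The
characterization is thus a consequence of the algorithm, and there are no
critical vertices, auxiliary graphs or decision trees. A last subsection, not
needed for these theorems, lowers the running time to $\bigO(n)$, as was done
for pathwidth by Skodinis~\cite{Sko}.

Several ingredients come from earlier work. Lemma~\ref{lem:layout} is a variant
of the Path Layout Lemmas of~\cite{BBGS,HTV}. Lemma~\ref{lem:lower} uses the
classical argument on the middle one of three branches~\cite{Par,EST}, in a
form close to that of~\cite{HTV}. Working upwards with the visible ranks is the
method of Iyer, Ratliff and Vijayan~\cite{IRV} and Sch\"affer~\cite{Sch} for
vertex rankings of trees, extended to other rankings by Zhou, Nagai and
Nishizeki~\cite{ZNN}. Our visible ranks play the role of the thinness lists
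of~\cite{BBGS}. What we add is the greedy rule for thinness and its direct
analysis.

\section{Definitions and preliminary results}

\subparagraph*{Trees.}
A \emph{subtree} is a nonempty connected subgraph of a tree. Two subtrees that
meet intersect in a subtree. For an edge $yz$ of a tree $H$, the
\emph{dangling tree} $\dang{H}{y}{z}$ is the component containing $z$ after the
edge $yz$ is deleted. In a rooted tree $T$, we write $T_v$ for the subtree
formed by $v$ and its descendants. The \emph{top} of a subtree is its vertex
nearest to the root.

\subparagraph*{Solutions.}
A \emph{consistent solution} is a pair formed by an order and a partition that
are consistent. It is \emph{optimal} if the number of classes equals the
thinness.

\subparagraph*{Caterpillars and spiders.}
A \emph{caterpillar} is a tree with a path, its \emph{spine}, such that every
vertex off the spine is a leaf adjacent to the spine. A \emph{spider} is the
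union of three paths $(x,y_i,z_i)$, its \emph{legs}, which pairwise share only
$x$. The following fact is well known~\cite{HS}.

\begin{lemma}\label{lem:cat}
A tree is a caterpillar if and only if it contains no spider. This can be
tested, and a spine found, in linear time.
\end{lemma}

\begin{proof}
The vertices of degree at least two induce a subtree $I$, unless the tree has
at most two vertices and is trivially a caterpillar. There is a spider exactly
when some vertex has three neighbors in $I$, that is, when $I$ is not a path.
If $I$ is a path then it is a spine, and conversely every spine contains $I$.
\end{proof}

In particular, every subtree of a caterpillar is a caterpillar.

\section{Structural characterization by rankings}

We first describe a certificate for an upper bound on the thinness and one for
a lower bound. Then we show that a greedy procedure yields certificates that
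match.

\subsection{Layout Lemma and Branching Lemma}

\begin{definition}[caterpillar ranking]
A \emph{caterpillar ranking} of a tree assigns a positive integer $r(v)$, the
\emph{rank}, to each vertex $v$, so that in every subtree the vertices of
maximum rank induce a caterpillar.
\end{definition}

\begin{lemma}[Layout Lemma]\label{lem:layout}
Given a caterpillar ranking of an $n$-vertex tree $T$ with ranks at most $k$,
an order consistent with the partition by rank can be found in $\bigO(kn)$
time. In particular, $\thin(T)\le k$.
\end{lemma}

\begin{proof}
We order a subtree $H$ recursively, starting with $H=T$. Let $C$ be the
caterpillar induced by the vertices of maximum rank in $H$, with spine
$(x_1,\dots,x_p)$. For $i=1,\dots,p$, list the neighbors of $x_i$ in $C$ that
are off the spine, and then $x_i$. Each component of $H\setminus C$ has exactly
one neighbor in $C$. Order the component recursively, and insert it as a block
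just after that neighbor. Blocks with the same neighbor follow one another.

Let $a\prec b\prec c$ in $H$, with $r(a)=r(b)$ and $ac$ an edge.
\begin{itemize}
\item \emph{$a\in C$}: Then $b\in C$. No vertex of $C$ lies between $a$ and a
block attached to $a$, so $c\in C$. Hence $c=x_i$ for some $i$, and $a$ is
$x_{i-1}$ or an off-spine neighbor of $x_i$. Every vertex of $C$ between $a$
and $x_i$ is adjacent to $x_i$, so $bc$ is an edge.
\item \emph{$a$ is in a block}: The only neighbor of the block in $H$ precedes
it. So $c$ is in the same block, and therefore so is $b$. By induction, $bc$ is
an edge.
\end{itemize}
The recursion has depth at most $k$. The subtrees at any one depth are
disjoint, so with linked lists they take $\bigO(n)$ time in total.
\end{proof}

\begin{definition}[$k$-branched tree]\label{def:branched}
Every tree is \emph{$1$-branched}. For $k\ge1$, a tree $H$ is
\emph{$(k+1)$-branched} if it contains a spider such that $\dang{H}{y}{z}$ is
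$k$-branched for each of its legs $(x,y,z)$.
\end{definition}

By induction on $k$, a tree with a $k$-branched subtree is itself $k$-branched.
We use this without further mention. It also shows that $(k+1)$-branched trees
are $k$-branched.

\begin{lemma}[Branching Lemma]\label{lem:lower}
If $H$ is $k$-branched, then $\thin(H)\ge k$.
\end{lemma}

\begin{proof}
Fix any order $\prec$ on $V(H)$. We claim that there are a vertex $w$ and $k-1$
edges $a_ib_i$ with $a_i\prec w\prec b_i$, such that the sets
$\{w\},\{a_1,b_1\},\dots,\{a_{k-1},b_{k-1}\}$ are disjoint and no edge joins
two of them.

For $k=1$, take any $w$. For $k>1$, apply induction to the three
$(k-1)$-branched dangling trees $H_1,H_2,H_3$ of the definition, numbered so
that the vertices obtained satisfy $w_1\prec w_2\prec w_3$. The path from $w_1$
to $w_3$ contains no vertex of $H_2$ and no neighbor of $H_2$. It starts before
$w_2$ and ends after it, so it has an edge $ab$ with $a\prec w_2\prec b$. Take
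$w=w_2$ and add $ab$ to the edges found in $H_2$. This proves the claim.

Now take any two of $a_1,\dots,a_{k-1},w$. The earlier one is some $a_i$, and
the later one lies between $a_i$ and $b_i$ and is not adjacent to $b_i$. So
these $k$ vertices are in distinct classes of any partition consistent with
$\prec$.
\end{proof}

\subsection{The greedy ranking}

Root the tree $T$ at any vertex. We rank each vertex $v$ after all of its
descendants. The next two definitions depend only on the ranks of these
descendants.

\begin{definition}[region, repeated rank]
For $k\ge0$, the \emph{region} $R_k(v)$ is the subtree formed by $v$ and the
descendants that can be reached from $v$ by entering only vertices of rank at
most $k$. Let $X_k(v)$ be the set of vertices of rank $k$ in
$R_k(v)\setminus\{v\}$; these are the vertices of rank $k$ \emph{visible} from
$v$. Rank $k$ is \emph{repeated} at $v$ if $X_k(v)$ meets $T_u$ for two
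different children $u$ of $v$.
\end{definition}

Observe that $R_k(u)=R_k(v)\cap T_u$ for every $u\in R_k(v)$.

\begin{definition}[greedy ranking]\label{def:greedy}
An integer $k\ge1$ is \emph{admissible} at $v$ if
\begin{itemize}
\item[\textup{(A1)}] no rank greater than $k$ is repeated at $v$, and
\item[\textup{(A2)}] $X_k(v)\cup\{v\}$ induces a caterpillar.
\end{itemize}
If the rank of some child of $v$ is admissible at $v$, let $r(v)$ be the
largest such rank. Otherwise, let $r(v)$ be the smallest admissible integer.
\end{definition}

Any integer greater than all ranks below $v$ is admissible, so $r$ is well
defined. From now on, $r$ denotes this ranking.

\begin{lemma}\label{lem:valid}
The greedy ranking is a caterpillar ranking.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices of maximum rank $k$ in a subtree $H$, and let
$v$ be the lowest vertex with $B\subseteq V(T_v)$. Then $v\in H$ and
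$B\setminus\{v\}\subseteq X_k(v)$. If $r(v)<k$, then $v\notin B$, so $B$ meets
the subtrees of two children of $v$. Thus $k$ is repeated at $v$, contrary to
(A1). Hence $r(v)=k$, and $B$ is the intersection of $H$ with the caterpillar
induced by $X_k(v)\cup\{v\}$. So $B$ induces a caterpillar.
\end{proof}

It remains to show that no rank is wasted. Although (A2) can fail through
disconnection, the preference for the rank of a child ensures that a spider is
always responsible.

\begin{lemma}\label{lem:spider}
If $k\ge1$ satisfies \textup{(A1)} at $v$ but is not admissible there, then
$R_k(v)$ contains a spider whose vertices, except possibly its top, have
rank~$k$.
\end{lemma}

\begin{proof}
We use induction from the leaves. If $X_k(v)\cup\{v\}$ induces a tree, this
tree is not a caterpillar, and Lemma~\ref{lem:cat} gives the spider. Otherwise,
some vertex of $X_k(v)$ has its parent $p$ outside $X_k(v)\cup\{v\}$. Then
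$p\in R_k(v)$ and $r(p)<k$. Since $r(p)$ satisfies (A1) at $p$, so does $k$.
But $p$ has a child of rank $k$ and received a smaller rank, so $k$ is not
admissible at $p$. By induction, the spider exists in
$R_k(p)\subseteq R_k(v)$.
\end{proof}

\begin{lemma}\label{lem:needed}
For every vertex $v$, the region $R_{r(v)}(v)$ is $r(v)$-branched.
\end{lemma}

\begin{proof}
We use induction from the leaves. The hypothesis says, in particular, that
\begin{equation}\label{eq:ih}
\text{for all $k\ge 1$ and $u\in X_k(v)$, the tree $R_k(u)\subseteq R_k(v)$ is
$k$-branched.}
\end{equation}
So we are done if $X_{r(v)}(v)\neq\varnothing$, and we assume otherwise. Then
$r(v)$ is not the rank of a child, so it is the smallest admissible integer.
Also, $r(v)$ is not repeated at $v$. Let $m$ be the largest rank repeated at
$v$, or $0$ if there is none. By (A1), $m<r(v)$.

We show that $R_k(v)$ is $(k+1)$-branched for $k=m,\dots,r(v)-1$ in turn. The
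last of these statements implies the lemma. For $k=0$ there is nothing to
prove. For $k\ge1$, the integer $k$ satisfies (A1) and is not admissible, so
$H=R_k(v)$ contains a spider as in Lemma~\ref{lem:spider}. Let $(x,y,z)$ be one
of its legs. We check that $\dang{H}{y}{z}$ is $k$-branched.
\begin{itemize}
\item \emph{$z$ is a child of $y$}: Then $z$ is not the top of the spider, so
$z\in X_k(v)$. The tree $\dang{H}{y}{z}=R_k(z)$ is $k$-branched
by~\eqref{eq:ih}.
\item \emph{$z$ is the parent of $y$}: Then $y\in X_k(v)$ for the same reason,
and $\dang{H}{y}{z}=H\setminus T_y$. If $k>m$, this tree contains $R_{k-1}(v)$,
which is $k$-branched by the previous step. If $k=m$, then $k$ is repeated, so
some $u\in X_k(v)$ lies in the subtree of a child of $v$ that does not contain
$y$. Then $H\setminus T_y$ contains $R_k(u)$, which is $k$-branched
by~\eqref{eq:ih}.\qedhere
\end{itemize}
\end{proof}

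\subsection{The characterization and its consequences}

\begin{theorem}\label{thm:minmax}
The thinness of a tree $T$ equals the largest rank in its greedy ranking.
Moreover, for $k\ge1$, we have $\thin(T)\ge k$ if and only if $T$ is
$k$-branched.
\end{theorem}

\begin{proof}
Let $t$ be the largest rank. Lemmas~\ref{lem:valid} and~\ref{lem:layout} give
$\thin(T)\le t$. By Lemma~\ref{lem:needed}, $T$ is $t$-branched, and hence
$k$-branched for all $k\le t$. Both assertions now follow from
Lemma~\ref{lem:lower}.
\end{proof}

Following~\cite{BBGS}, call a neighbor $y$ of $x$ a \emph{$k$-neighbor} of $x$
if $y$ has a neighbor $z\ne x$ with $\thin(\dang{T}{y}{z})\ge k$.

\begin{theorem}[Characterization Theorem~\cite{BBGS}]\label{thm:char}
For $k\ge1$, a tree $T$ satisfies $\thin(T)\ge k+1$ if and only if one of its
vertices has at least three $k$-neighbors.
\end{theorem}

\begin{proof}
This is Definition~\ref{def:branched}, with Theorem~\ref{thm:minmax} applied to
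$T$ and to its dangling trees.
\end{proof}

\begin{corollary}[\cite{BBGS}]\label{cor:log}
Every $n$-vertex tree has thinness at most $\log_3(n+2)$.
\end{corollary}

\begin{proof}
A $k$-branched tree has at least $3^k-2$ vertices. This is clear for $k=1$, and
follows by induction from $3(3^k-2)+4=3^{k+1}-2$.
\end{proof}

\section{Computing the thinness and an optimal solution}

Only the cost of testing admissibility is left. The test for (A2) is cheap
because a spider has diameter four.

\begin{theorem}[\cite{BBGS}]\label{thm:main}
The thinness of an $n$-vertex tree $T$ and an optimal consistent solution for
$T$ can be computed in $\bigO(n\log n)$ time.
\end{theorem}

\begin{proof}
Let $L=\lfloor\log_3(n+2)\rfloor$. By Theorem~\ref{thm:minmax} and
Corollary~\ref{cor:log}, all greedy ranks are at most $L$. To apply
Definition~\ref{def:greedy} at a vertex $v$, it is therefore enough to test the
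integers $1,\dots,L$. At each processed vertex $u$ we store $r(u)$ and the set
$S(u)=\{k: X_k(u)\ne\varnothing\}$. Let $d(v)$ be the number of vertices of
$T_v$ within distance four of $v$.

Say that a child $u$ of $v$ \emph{shows} $k$ if $X_k(v)$ meets $T_u$. This
happens exactly when $r(u)=k$, or when $r(u)<k$ and $k\in S(u)$. Counting the
children that show each $k$ gives $S(v)$ and the repeated ranks, and so decides
(A1) for all $k$, in $\bigO(L\,d(v))$ time.

To test (A2), let $Y$ be the graph induced by $X_k(v)\cup\{v\}$. If a child of
rank less than $k$ shows $k$, then $Y$ is disconnected. Otherwise, $Y$ is a
tree obtained by joining $v$ to the caterpillars induced by $X_k(u)\cup\{u\}$,
for the children $u$ of rank $k$. Every spider in $Y$ then contains $v$, and so
lies within distance four of $v$. It thus suffices to search downwards from $v$
through vertices of rank $k$, to depth four, and apply Lemma~\ref{lem:cat} to
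the tree found. This takes $\bigO(d(v))$ time for each $k$.

Each vertex is counted in $d(v)$ for at most five vertices $v$, so the whole
ranking takes $\bigO(Ln)$ time. Its largest rank is $\thin(T)$, and
Lemma~\ref{lem:layout} turns it into an optimal consistent solution in
$\bigO(Ln)$ further time.
\end{proof}

\subsection{A linear-time implementation}

For this refinement only, we use a RAM with words of $\Theta(\log n)$ bits and
a result of Gabow and Tarjan~\cite{GT}. If the elements are the $n$ vertices of
a tree known in advance, and every union is along one of its edges, then $q$
union and find operations can be performed in $\bigO(n+q)$ time.

\begin{theorem}
On a word RAM, the running time in Theorem~\ref{thm:main} can be reduced to
$\bigO(n)$.
\end{theorem}

\begin{proof}
Store each set of ranks in a word. As $2^L\le n+2$, the minimum and maximum of
every such set can be tabulated in $\bigO(n)$ time. With $\bigO(1)$ word
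operations per child of $v$, we obtain the set $S(v)$, the repeated ranks, and
the ranks shown by a child of smaller rank.

Group the children by rank, using an array of $L$ buckets that is reused at
every vertex, and test only these ranks for admissibility. The searches for
different ranks share only $v$, so together they cost $\bigO(d(v))$. Suppose
that none of these ranks is admissible. An admissible $k\in S(v)$ would be the
rank of a child, by (A2). So $r(v)$ is the least positive integer outside
$S(v)$ that exceeds all repeated ranks, which is found in constant time. The
ranking thus takes $\bigO(n)$ time.

We build the order of Lemma~\ref{lem:layout} by increasing rank. Before
handling rank $k$, we hold the components of the forest induced by the smaller
ranks in a union-find structure, each with its order as a linked list. Let $C$
be a component of the forest induced by rank $k$. Order the caterpillar $C$ as
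in the lemma. For each edge from $C$ to a vertex of smaller rank, find the
component of that vertex and splice its list in after the end of the edge in
$C$. Then perform the unions along these edges and the edges of $C$. Each edge
of $T$ causes $\bigO(1)$ operations, so the total time is $\bigO(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} F.~Bonomo, D.~de Estrada, On the thinness and proper thinness of a
graph, Discrete Appl. Math. 261 (2019) 78--92.

\bibitem{BBGS} F.~Bonomo-Braberman, E.~Brandwein, C.~L.~Gonzalez, A.~Sansone,
On the thinness of trees, Discrete Appl. Math. (2025). Extended abstract in
Proc. ISCO 2022.

\bibitem{EST} J.~A.~Ellis, I.~H.~Sudborough, J.~S.~Turner, The vertex
separation and search number of a graph, Inform. and Comput. 113 (1994) 50--79.

\bibitem{GT} H.~N.~Gabow, R.~E.~Tarjan, A linear-time algorithm for a special
case of disjoint set union, J. Comput. System Sci. 30 (1985) 209--221.

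\bibitem{HS} F.~Harary, A.~J.~Schwenk, Trees with Hamiltonian square,
Mathematika 18 (1971) 138--140.

\bibitem{HTV} S.~H{\o}gemo, J.~A.~Telle, E.~R.~V{\aa}gset, Linear MIM-width of
trees, in: Proc. WG 2019; arXiv:1907.04132.

\bibitem{IRV} A.~V.~Iyer, H.~D.~Ratliff, G.~Vijayan, Optimal node ranking of
trees, Inform. Process. Lett. 28 (1988) 225--229.

\bibitem{MORC} C.~Mannino, G.~Oriolo, F.~Ricci, S.~Chandran, The stable set
problem and the thinness of a graph, Oper. Res. Lett. 35 (2007) 1--9.

\bibitem{Par} T.~D.~Parsons, Pursuit-evasion in a graph, in: Theory and
Applications of Graphs, Lecture Notes in Math. 642, Springer, 1978,
pp.~426--441.

\bibitem{RBB} B.~Rivero, E.~Brandwein, F.~Bonomo-Braberman, Proper thinness at
most 2: threshold and trivially perfect graphs, arXiv:2611.23576 (2026).

\bibitem{Sch} A.~A.~Sch\"affer, Optimal node ranking of trees in linear time,
Inform. Process. Lett. 33 (1989) 91--96.

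\bibitem{Sko} K.~Skodinis, Computing optimal linear layouts of trees in linear
time, in: Proc. ESA 2000, Lecture Notes in Comput. Sci. 1879, Springer, 2000,
pp.~403--414.

\bibitem{ZNN} X.~Zhou, N.~Nagai, T.~Nishizeki, Generalized vertex-rankings of
trees, Inform. Process. Lett. 56 (1995) 321--328.

\end{thebibliography}
\end{document}
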